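\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GMC}{GMC}
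\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[Subgroup growth via matrix volumes]{Subgroup growth in free
class-$2$-nilpotent groups via matrix volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Siconolfi,
Vantomme, and Voll for the local subgroup zeta functions of the free
class-$2$-nilpotent groups of arbitrary rank. It rests on one volume
computation in $\GL_n$ over a compact discrete valuation ring. As a
by-product, we prove the functional equations which these authors
conjectured for the overlap type summands of their formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Setup}
Fix $d\geq2$ and put $d'=\binom d2$ and $D=d+d'$. Let $F_{2,d}$ be the
free class-$2$-nilpotent group on $d$ generators and $\mff_{2,d}$ the
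corresponding free Lie ring, of additive rank~$D$. Let $\lri$ be a
compact discrete valuation ring (cDVR) of any characteristic, with
uniformizer $\pi$ and residue field of cardinality~$q$. The
\emph{subalgebra zeta function} of
$\mff_{2,d}(\lri)=\mff_{2,d}\otimes_\Z\lri$ is
\[
 \zeta_{\mff_{2,d}(\lri)}(s)=\sum_H|\mff_{2,d}(\lri):H|^{-s},
\]
where $H$ runs over the $\lri$-subalgebras of finite index. We treat it
as a power series in $t=q^{-s}$. By work of Grunewald, Segal, and Smith
\cite{GSS}, the Dirichlet series counting the finite-index subgroups of
$F_{2,d}$ is $\prod_p\zeta_{\mff_{2,d}(\Z_p)}(s)$, and all factors of
this product are values of one rational function in $p$ and~$p^{-s}$.

\subsection{Main results}
Siconolfi, Vantomme, and Voll determined this rational function. Their
main theorem \cite[Thm.~4.25]{SVV} states that
\begin{equation}\label{eq:main}
 \zeta_{\mff_{2,d}(\lri)}(s)=\sum_{(I,\sigma)\in\mcW_d}
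 \GMC_{I,\sigma}\,\chi_\sigma\bigl(G_{I,\sigma}(\bfX,\bfY)\bigr).
\end{equation}
Here $\mcW_d$ is a finite set, $\GMC_{I,\sigma}$ is a product of
Gaussian coefficients, $G_{I,\sigma}$ is the set of integral points of
a half-open cone, and $\chi_\sigma$ is a monomial substitution. In
Theorem~\ref{thm:main} we prove \eqref{eq:main} for all $d$ and
all~$\lri$. The only structural result used in deriving the identity is
the elementary divisor theorem.

The idea is to count lattices as quotients of volumes of sets of
invertible matrices. Such a volume is a product with one factor for
each row of the matrix. The rows correspond to letters of the
permutation~$\sigma$, and each factor is determined by the end of the
decreasing run of $\sigma$ in which its letter lies. The rows belonging
to one run multiply to one of the Gaussian binomial coefficients
in~$\GMC_{I,\sigma}$.

The same product separates the dependence on the Dyck word of $\sigma$
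from the other data. In Theorem~\ref{thm:funeq} we use this to show
that the part of \eqref{eq:main} belonging to any one Dyck word
satisfies a functional equation. This is \cite[Conj.~5.12]{SVV}, which
is established there for the trivial Dyck word and for $d\leq4$.

\subsection{Related work}
The proof in \cite{SVV} takes as input Birkhoff's formula for the
number of submodules of a given type \cite{Birkhoff,Butler}, written as
a product over the parts of conjugate partitions. It regroups this
product along the merged sequence of two partitions
\cite[Lem.~2.6]{SVV}, and then again along the ascents of $\sigma$,
comparing two systems of auxiliary integers
\cite[Lem.~4.10, Prop.~4.11]{SVV}. The volume computation replaces the
input and both regroupings. We keep from \cite{SVV} the reduction to
pairs of lattices, which goes back to \cite[Lem.~6.1]{GSS}, and the
sorting of their invariants, which is built into the statement.

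The tools themselves are classical. Proposition~\ref{pro:count} is a
form of Birkhoff's formula, and its proof is a matrix version of
dividing a number of maps by a number of automorphisms;
cf.\ Delsarte~\cite{Delsarte}. Counting invertible matrices on a Ferrers
board row by row is familiar from $q$-rook theory \cite{Haglund}.
Corollary~\ref{cor:type} is \cite[V~(2.9)]{Macdonald}. We prove all of
these counts below.

The functional equation for the whole zeta function is due to Voll
\cite{Voll}. The method of combining descent sets with reciprocity for
cones, which we use in Section~\ref{sec:funeq}, comes from there and
from \cite[Thm.~5.11]{SVV}. For functional equations of Dyck word
summands of ideal zeta functions see \cite[Prop.~4.19]{CSV}, and for a
general reciprocity theorem in that direction see~\cite{AB}.

\subsection{Organization and notation}
Section~\ref{sec:prelim} contains the volume computation.
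Section~\ref{sec:cones} introduces the sets $G_{I,\sigma}$ and the
observation about runs. Formula \eqref{eq:main} is proved in
Section~\ref{sec:zeta}. Section~\ref{sec:funeq}, on functional
equations, plays no part in that proof.

We write $[n]=\{1,\dots,n\}$, and $\mcP_n$ for the set of weakly
decreasing tuples in~$\N_0^n$. For $\lambda\in\mcP_n$ we put
$|\lambda|=\sum_i\lambda_i$ and
$I(\lambda)=\{i\in[n-1]\mid\lambda_i>\lambda_{i+1}\}$. Further notation
is listed in Table~\ref{tab:notation}.

\begin{table}[ht]
\begin{tabular}{lll}
Notation & Meaning & Location\\\hline
$\langle\mu,\nu\rangle$, $h_j(\mu,\nu)$ & statistics comparing two tuples
 & \eqref{eq:stats}\\
$A(\mu,\nu)$, $B(\lambda)$ & numbers of lattices & Section~\ref{subsec:lattices}\\
$z_a$, $v_a$ & value of a letter, its coefficient vector & Section~\ref{subsec:sort}\\
$L_k$, $M_k$, $j_i$ & letter counts, ends of runs & Section~\ref{subsec:sort}\\
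$N(\lambda,\nu)$ & number of subalgebras of a given type
 & Proposition~\ref{pro:subalg}
\end{tabular}
\caption{Notation.}\label{tab:notation}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian coefficients}
For integers $0\leq M'\leq M\leq L$, the definition of the Gaussian
binomial coefficient reads
\begin{equation}\label{eq:gauss}
 \binom{L-M'}{M-M'}_{q^{-1}}
 =\prod_{j=M'+1}^{M}\frac{1-q^{j-1-L}}{1-q^{j-1-M}}.
\end{equation}
For $I\subseteq[n-1]$ with $I\cup\{0,n\}=\{i_0<\dots<i_l\}$, the
Gaussian multinomial coefficient is
$\binom nI_{q^{-1}}=\prod_{k=1}^l\binom{n-i_{k-1}}{i_k-i_{k-1}}_{q^{-1}}$.

\subsection{Counting lattices by volumes}\label{subsec:lattices}
A \emph{lattice} in $\lri^n$ is a submodule of finite index. For
$\mu\in\N_0^n$ put $\Lambda_\mu=\bigoplus_i\pi^{\mu_i}\lri$. By the
elementary divisor theorem, each lattice lies in the
$\GL_n(\lri)$-orbit of $\Lambda_\nu$ for a unique $\nu\in\mcP_n$, its
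\emph{type}. Its index is then~$q^{|\nu|}$. For $\mu\in\N_0^n$,
$\nu\in\mcP_n$, and $j\in[n]$, set
\begin{equation}\label{eq:stats}
 \langle\mu,\nu\rangle=\sum_{i,k\in[n]}\min(\mu_i,\nu_k),\qquad
 h_j(\mu,\nu)=\#\{i\in[n]\mid\mu_i\geq\nu_j\}.
\end{equation}

\begin{pro}\label{pro:count}
The number of lattices of type $\nu$ containing $\Lambda_\mu$ is
\begin{equation}\label{eq:A}
 A(\mu,\nu)=q^{\langle\mu,\nu\rangle-\langle\nu,\nu\rangle}
 \prod_{j=1}^n\frac{1-q^{j-1-h_j(\mu,\nu)}}{1-q^{j-1-h_j(\nu,\nu)}}.
\end{equation}
It vanishes unless $h_j(\mu,\nu)\geq j$ for all~$j$.
\end{pro}

\begin{proof}
Give $\Mat_n(\lri)$ the additive Haar measure of total mass one, and
let $V(\mu,\nu)$ be the volume of
$\{g\in\GL_n(\lri)\mid g\Lambda_\mu\subseteq\Lambda_\nu\}$. The map
$g\mapsto g^{-1}\Lambda_\nu$ sends $\GL_n(\lri)$ onto the lattices of
type~$\nu$. Its fibres are the right cosets of the stabilizer of
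$\Lambda_\nu$, so each has volume $V(\nu,\nu)$. Hence
$A(\mu,\nu)=V(\mu,\nu)/V(\nu,\nu)$.

A matrix $g$ satisfies $g\Lambda_\mu\subseteq\Lambda_\nu$ if and only
if $g_{ji}\in\pi^{\nu_j-\min(\mu_i,\nu_j)}\lri$ for all $i,j$. These
matrices form an additive group of volume
$q^{\langle\mu,\nu\rangle-n|\nu|}$. Choose $g$ uniformly in this group.
Modulo $\pi$, its rows are chosen independently, and the $j$th row is
uniform in the coordinate subspace $U_j\leq\mathbb F_q^n$ indexed by
$\{i\mid\mu_i\geq\nu_j\}$. We have $\dim U_j=h_j(\mu,\nu)$ and
$U_1\subseteq\dots\subseteq U_n$. If the first $j-1$ rows are linearly
independent, they thus span a $(j-1)$-dimensional subspace of $U_j$,
which the $j$th row avoids with probability $1-q^{j-1-h_j(\mu,\nu)}$.
Therefore
\[
 V(\mu,\nu)=q^{\langle\mu,\nu\rangle-n|\nu|}
 \prod_{j=1}^n\bigl(1-q^{j-1-h_j(\mu,\nu)}\bigr).
\]
If $h_j(\mu,\nu)<j$ for some $j$, then the least such $j$ has
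$h_j(\mu,\nu)=j-1$, and both sides are zero.
\end{proof}

\begin{cor}\label{cor:type}
The number of lattices of type $\lambda\in\mcP_n$ in $\lri^n$ is
\[
 B(\lambda)=\binom{n}{I(\lambda)}_{q^{-1}}
 q^{\sum_{i=1}^{n-1}i(n-i)(\lambda_i-\lambda_{i+1})}.
\]
\end{cor}

\begin{proof}
All these lattices contain $\Lambda_\mu$ for
$\mu=(\lambda_1,\dots,\lambda_1)$, so $B(\lambda)=A(\mu,\lambda)$. The
exponent in \eqref{eq:A} is $\sum_{i<k}(\lambda_i-\lambda_k)$, which
equals the stated one. Write
$I(\lambda)\cup\{0,n\}=\{i_0<\dots<i_l\}$. For $i_{k-1}<j\leq i_k$ we
have $h_j(\mu,\lambda)=n$ and $h_j(\lambda,\lambda)=i_k$. Now
apply~\eqref{eq:gauss}.
\end{proof}

\subsection{Generating functions}\label{subsec:gf}
For $C\subseteq\N_0^m$ we write $C(\bfZ)=\sum_{p\in C}\bfZ^p$. If $C$
is defined by finitely many homogeneous linear equations and weak or
strict inequalities over $\Z$, then $C(\bfZ)$ is a polynomial divided
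by a product of factors $1-\bfZ^\gamma$ with $0\neq\gamma\in\N_0^m$.
This is \cite[Thm.~4.5.11]{EC1}, after inclusion--exclusion and the
introduction of slack variables. Substitutions $Z_i\mapsto q^{a_i}t^{b_i}$
with all $b_i>0$ may therefore be made in the series or in the rational
function, with the same result. In Theorem~\ref{thm:main} this serves
only to recognize the summands as rational functions.

\section{The subsets \texorpdfstring{$G_{I,\sigma}$}{G}}\label{sec:cones}

\subsection{Sorting}\label{subsec:sort}
We identify a point $(\bfr,\bfs)\in\N_0^d\times\N_0^{d'}=\N_0^D$ with
the pair $(\lambda,\nu)\in\mcP_d\times\mcP_{d'}$ given by
\[
 \lambda_i=r_i+\dots+r_d,\qquad \nu_j=s_j+\dots+s_{d'}.
\]
Let $\mu\in\N_0^{d'}$ list the sums $\lambda_i+\lambda_{i'}$, for
$i<i'$, in the lexicographic order of the pairs $(i,i')$. Call the
letters $1,\dots,d'$ \emph{small} and the letters $d'+1,\dots,2d'$
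\emph{large}, and give them the \emph{values}
\[
 (z_1,\dots,z_{2d'})=(\nu_1,\dots,\nu_{d'},\mu_1,\dots,\mu_{d'}).
\]
Each $z_a$ is a linear form in $(\bfr,\bfs)$. We denote its coefficient
vector by $v_a\in\N_0^D$.

We view $\sigma\in S_{2d'}$ as the word $\sigma(1)\cdots\sigma(2d')$.
Let $L_k$ and $M_k$ be the numbers of large and of small letters among
its first $k$ letters. An \emph{ascent} is a position $k$ with
$\sigma(k)<\sigma(k+1)$. Let $j_1<\dots<j_{l-1}$ be the ascents, and
put $j_0=0$ and $j_l=2d'$. The letters in positions
$j_{i-1}+1,\dots,j_i$ decrease; they form the $i$th \emph{run}.

\begin{dfn}\label{dfn:G}
For $I\subseteq[d-1]$ and $\sigma\in S_{2d'}$, let $G_{I,\sigma}$ be
the set of points of $\N_0^D$ such that $I(\lambda)=I$ and
\[
 z_{\sigma(1)}\geq z_{\sigma(2)}\geq\dots\geq z_{\sigma(2d')},
 \quad\text{with strict inequality at every ascent.}
\]
\end{dfn}

The displayed condition says that the pairs $(z_{\sigma(k)},\sigma(k))$
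decrease lexicographically. Hence every point of $\N_0^D$ lies in
exactly one of the sets~$G_{I,\sigma}$.

\begin{exm}\label{exm:point}
Let $d=3$, $\lambda=(2,1,1)$, and $\nu=(3,1,0)$. The values are
$(3,1,0,3,3,2)$. The point lies in $G_{\{1\},\sigma}$ for
$\sigma=541\,|\,62\,|\,3$, where the bars separate the runs. At the ends
of the runs, $(L_k,M_k)$ equals $(2,1)$, $(3,2)$, and $(3,3)$.
\end{exm}

\begin{lem}\label{lem:run}
Let $(\lambda,\nu)\in G_{I,\sigma}$ and $M_{j_{i-1}}<j\leq M_{j_i}$. Then
\[
 h_j(\mu,\nu)=L_{j_i}\qquad\text{and}\qquad h_j(\nu,\nu)=M_{j_i}.
\]
Moreover, exactly $h_j(\mu,\nu)$ large letters precede the $j$th small
letter of~$\sigma$.
\end{lem}

\begin{proof}
The $j$th small letter from the left lies in the $i$th run. Its value
is $\nu_j$, as the values are sorted. The letters following it in its
run are smaller letters. So they are small and, as $\nu$ is a
partition, have values at least~$\nu_j$. After the run, the values drop
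strictly below~$\nu_j$. Thus the letters of value at least $\nu_j$ are
precisely $\sigma(1),\dots,\sigma(j_i)$, and the large ones among them
all precede the $j$th small letter.
\end{proof}

\subsection{The index set \texorpdfstring{$\mcW_d$}{W}}

\begin{dfn}\label{dfn:W}
Let $\mcW_d$ be the set of pairs $(I,\sigma)$, with $I\subseteq[d-1]$
and $\sigma\in S_{2d'}$, that satisfy the following conditions.
\begin{enumerate}
\item $M_k\leq L_k$ for all $k$.
\item If a small letter precedes a smaller one, the two lie in the same
run.
\item There is a non-zero $\bfr\in\N_0^d$ with
$I=\{i\in[d-1]\mid r_i>0\}$ such that $z_a\geq z_b$ whenever a large
letter $a$ precedes a large letter $b$, strictly so if $a<b$.
\end{enumerate}
\end{dfn}

\begin{rem}
Definitions~\ref{dfn:G} and~\ref{dfn:W} restate
\cite[Defs.~3.1, 3.11, 3.13]{SVV}, with the same vectors~$v_a$.
Conditions (1) and (2) define the set called $\mcS_{2d'}$ there. In
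\cite[Def.~3.11]{SVV} we correct two misprints, reading
$[d-1]\setminus I$ for $[d'-1]\setminus I$ and $d'+[d']$ for $d+[d']$.
\end{rem}

\begin{lem}\label{lem:W}
If $(\lambda,\nu)\in G_{I,\sigma}$ and $A(\mu,\nu)\neq0$, then
$(I,\sigma)\in\mcW_d$.
\end{lem}

\begin{proof}
By Proposition~\ref{pro:count} and Lemma~\ref{lem:run}, at least $j$
large letters precede the $j$th small letter. This gives~(1). If a
small letter $a$ precedes a letter $b<a$, then
$\nu_a\geq\nu_b\geq\nu_a$, so no ascent lies between them. This
gives~(2). Finally, $\bfr+(0,\dots,0,1)$ satisfies (3), because raising
$r_d$ by one raises the value of every large letter by two.
\end{proof}

\section{The subalgebra zeta function of
\texorpdfstring{$\mff_{2,d}$}{f(2,d)}}\label{sec:zeta}

We attach a point of $\N_0^D$ to each subalgebra and count the
subalgebras over each point. Formula \eqref{eq:main} then holds point
by point.

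\subsection{Subalgebras of a given type}
Write $\mff_{2,d}(\lri)=\mcL_1\oplus\mcL_2$, where $\mcL_1\cong\lri^d$
is spanned by the generators and $\mcL_2=\bigwedge^2\mcL_1$ is the
derived subalgebra, which is central. A submodule $H$ of finite index
determines two lattices: its projection $\Lambda_1\leq\mcL_1$ and the
intersection $\Lambda_2=H\cap\mcL_2$. We say that $H$ has \emph{type}
$(\lambda,\nu)$ if these have types $\lambda$ and~$\nu$. The index of
$H$ is then $q^{|\lambda|+|\nu|}$.

\begin{pro}\label{pro:subalg}
The number of subalgebras of type $(\lambda,\nu)$ is
\[
 N(\lambda,\nu)=q^{d|\nu|}B(\lambda)A(\mu,\nu).
\]
\end{pro}

\begin{proof}
The submodules $H$ with given $\Lambda_1$ and $\Lambda_2$ correspond to
the graphs of the homomorphisms $\Lambda_1\to\mcL_2/\Lambda_2$, so
there are $q^{d|\nu|}$ of them. As $\mcL_2$ is central, $H$ is a
subalgebra if and only if $[\Lambda_1,\Lambda_1]\subseteq\Lambda_2$.
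There are $B(\lambda)$ choices for~$\Lambda_1$. For each, take a basis
$(b_i)$ of $\mcL_1$ such that the $\pi^{\lambda_i}b_i$
span~$\Lambda_1$. The brackets $[b_i,b_{i'}]$ with $i<i'$ form a basis
of $\mcL_2$, in which $[\Lambda_1,\Lambda_1]=\Lambda_\mu$. This leaves
$A(\mu,\nu)$ choices for~$\Lambda_2$.
\end{proof}

\subsection{The finite sum formula}

\begin{dfn}[{\cite[Defs.~4.20, 4.22]{SVV}}]
For $(I,\sigma)\in\mcW_d$, set
\[
 \GMC_{I,\sigma}=\binom dI_{q^{-1}}\prod_{i=1}^l
 \binom{L_{j_i}-M_{j_{i-1}}}{M_{j_i}-M_{j_{i-1}}}_{q^{-1}}.
\]
With the convention $v_{\sigma(2d'+1)}=0$, put
\[
 e_\sigma=\sum_{k=1}^{2d'}M_k(L_k-M_k)
 \bigl(v_{\sigma(k)}-v_{\sigma(k+1)}\bigr)\in\Z^D.
\]
The \emph{numerical data map} $\chi_\sigma$ is the substitution
\[
 X_i\mapsto q^{e_{\sigma,i}+i(d-i)}t^i\quad(i\in[d]),\qquad
 Y_j\mapsto q^{e_{\sigma,d+j}+dj}t^j\quad(j\in[d']).
\]
\end{dfn}

\begin{thm}\label{thm:main}
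For every $d\geq2$ and every cDVR $\lri$, with $t=q^{-s}$,
\[
 \zeta_{\mff_{2,d}(\lri)}(s)=\sum_{(I,\sigma)\in\mcW_d}
 \GMC_{I,\sigma}\,\chi_\sigma\bigl(G_{I,\sigma}(\bfX,\bfY)\bigr).
\]
The right-hand side is a rational function in $q$ and $t$ that does not
depend on~$\lri$.
\end{thm}

\begin{proof}
The left-hand side is the sum of $N(\lambda,\nu)t^{|\lambda|+|\nu|}$
over all points of~$\N_0^D$. The sets $G_{I,\sigma}$ partition
$\N_0^D$, and by Lemma~\ref{lem:W} only those indexed by $\mcW_d$
contribute. It thus suffices to show that, for $(I,\sigma)\in\mcW_d$
and $(\bfr,\bfs)\in G_{I,\sigma}$,
\begin{equation}\label{eq:point}
 N(\lambda,\nu)\,t^{|\lambda|+|\nu|}
 =\GMC_{I,\sigma}\,\chi_\sigma(\bfX^{\bfr}\bfY^{\bfs}).
\end{equation}

Consider $A(\mu,\nu)$ as given by~\eqref{eq:A}. By Lemma~\ref{lem:run}
and \eqref{eq:gauss}, the factors with $M_{j_{i-1}}<j\leq M_{j_i}$
multiply to the $i$th binomial coefficient in $\GMC_{I,\sigma}$. For
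the exponent, put $m_k=z_{\sigma(k)}$ and $m_{2d'+1}=0$. The minimum of
the values of two letters is the sum of $m_k-m_{k+1}$ over those $k$
for which both letters occur among $\sigma(1),\dots,\sigma(k)$. Hence
\[
 \langle\mu,\nu\rangle-\langle\nu,\nu\rangle
 =\sum_{k=1}^{2d'}(L_kM_k-M_k^2)(m_k-m_{k+1})=e_\sigma\cdot(\bfr,\bfs).
\]
Proposition~\ref{pro:subalg} and Corollary~\ref{cor:type} now give
\[
 N(\lambda,\nu)=\GMC_{I,\sigma}\,
 q^{e_\sigma\cdot(\bfr,\bfs)+\sum_ii(d-i)r_i+d|\nu|}.
\]
As $|\lambda|=\sum_iir_i$ and $|\nu|=\sum_jjs_j$, this
is~\eqref{eq:point}. Rationality follows from Section~\ref{subsec:gf}.
\end{proof}

\begin{exm}
In Example~\ref{exm:point} we have $(\bfr,\bfs)=(1,0,1,2,1,0)$ and
$e_\sigma=v_1+v_6-2v_3=(0,1,2,1,1,-1)$. Both sides of \eqref{eq:point}
equal $(1+q^{-1}+q^{-2})(1+q^{-1})^2q^{19}t^8$.
\end{exm}

\section{Overlap type zeta functions and functional equations}
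\label{sec:funeq}

For $\sigma\in S_{2d'}$, let $w_\sigma$ be the word obtained by writing
$\mathsf0$ for each large letter and $\mathsf1$ for each small one.
Condition (1) of Definition~\ref{dfn:W} says that $w_\sigma$ is a Dyck
word. For a Dyck word $w$ of length $2d'$, the \emph{overlap type zeta
function} $\zeta^w_{\mff_{2,d}}(q,t)$ of \cite[Sec.~5.1]{SVV} is the
sum of $N(\lambda,\nu)t^{|\lambda|+|\nu|}$ over the points of all sets
$G_{I,\sigma}$ with $w_\sigma=w$. By \eqref{eq:point}, it is the part
of the sum \eqref{eq:main} with $w_\sigma=w$.

We use two standard facts. The first is \cite[Prop.~1.7.1]{EC1}:
\begin{equation}\label{eq:des}
 \binom nI_{q^{-1}}=\sum_{\alpha\in S_n,\ \Des(\alpha)\subseteq I}
 q^{-\inv(\alpha)},
\end{equation}
where $\Des(\alpha)$ is the descent set of $\alpha$ and $\inv(\alpha)$
its number of inversions. The second is Stanley's reciprocity for
half-open cones.

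\begin{thm}[{\cite[Prop.~8.3]{Stanley}; see also \cite[Ch.~5]{BS}}]
\label{thm:recip}
Let $\ell_1,\dots,\ell_m$ be integral linear forms on $\R^D$, among
them the coordinates. For $\xi\in\R^D$ with all $\ell_i(\xi)\neq0$, let
$C_\xi$ be the set of $p\in\Z^D$ such that $\ell_i(p)\geq0$ for all
$i$, strictly so if $\ell_i(\xi)<0$. Then
$C_\xi(\bfZ^{-1})=(-1)^DC_{-\xi}(\bfZ)$ as rational functions.
\end{thm}

To match this with the usual formulation, let $K$ be the pointed cone
on which all $\ell_i$ are non-negative. An integral point $p$ lies in
$C_\xi$ if and only if $p+\varepsilon\xi$ is interior to $K$ for all
small $\varepsilon>0$. If $\dim K<D$, both $C_\xi$ and $C_{-\xi}$ are
therefore empty. Otherwise they are the sets of integral points of $K$
left after removing the facets visible from $\xi$, respectively the
other facets.

\begin{thm}\label{thm:funeq}
For every $d\geq2$ and every Dyck word $w$ of length $2d'$,
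\[
 \zeta^w_{\mff_{2,d}}(q^{-1},t^{-1})
 =(-1)^Dq^{\binom D2}t^D\,\zeta^w_{\mff_{2,d}}(q,t).
\]
\end{thm}

\begin{proof}
To a point $p=(\lambda,\nu)$ attach the set $T$ of pairs $(a,j)$ with
$a$ large, $j$ small, and $z_j>z_a$. This set determines the numbers
$h_j=h_j(\mu,\nu)=d'-\#\{a\mid(a,j)\in T\}$, and so, by
Lemma~\ref{lem:run}, the word~$w_\sigma$. It suffices to prove the
functional equation for the sum $\zeta^T$ of
$N(\lambda,\nu)t^{|\lambda|+|\nu|}$ over the points with a given
set~$T$.

Dividing \eqref{eq:A} by the same formula for
$B(\nu)=A((\nu_1,\dots,\nu_1),\nu)$ gives
\[
 A(\mu,\nu)=B(\nu)\,c_T(q)\,q^{\sum_{(a,j)\in T}(z_a-z_j)},\qquad
 c_T(q)=\prod_{j=1}^{d'}\frac{1-q^{j-1-h_j}}{1-q^{j-1-d'}}.
\]
Note that $c_T(q^{-1})=q^{-|T|}c_T(q)$. Put
\[
 \theta(p)=q^{\sum_ii(d-i)r_i+\sum_jj(d'-j)s_j+d|\nu|
 +\sum_{(a,j)\in T}(z_a-z_j)}\,t^{|\lambda|+|\nu|},
\]
a monomial whose exponents are linear in~$p$. By
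Proposition~\ref{pro:subalg}, Corollary~\ref{cor:type},
and~\eqref{eq:des},
\begin{equation}\label{eq:zetaT}
 \zeta^T=c_T(q)\sum_{\alpha\in S_d,\ \beta\in S_{d'}}
 q^{-\inv(\alpha)-\inv(\beta)}F_{\alpha,\beta},\qquad
 F_{\alpha,\beta}=\sum_{p\in C_{\alpha,\beta}}\theta(p),
\end{equation}
where $C_{\alpha,\beta}\subseteq\N_0^D$ is defined by
\begin{align*}
 r_i&>0\quad(i\in\Des(\alpha)),& z_j-z_a&>0\quad((a,j)\in T),\\
 s_j&>0\quad(j\in\Des(\beta)),& z_a-z_j&\geq0\quad((a,j)\notin T).
\end{align*}

Let $\xi\in\R^D$ have coordinates $r_i=-1$ for $i\in\Des(\alpha)$ and
$s_j=-1$ for $j\in\Des(\beta)$, with $r_d$ large and all other
coordinates equal to~$1$. Then $z_a-z_j>0$ at $\xi$ for all large $a$
and small~$j$. Among the forms defining $C_{\alpha,\beta}$, including
the coordinates, those required to be positive are thus negative at
$\xi$, and the others are positive at~$\xi$. So
$C_{\alpha,\beta}=C_\xi$, and $C_{-\xi}$ arises by interchanging all
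weak and strict inequalities.

Set $\bar\alpha(i)=d+1-\alpha(i)$ and $\bar\beta(j)=d'+1-\beta(j)$.
These permutations have the complementary descent sets, and
$\inv(\alpha)+\inv(\bar\alpha)=\binom d2$ and
$\inv(\beta)+\inv(\bar\beta)=\binom{d'}2$. Let $p_0$ be the point with
$r_d=s_{d'}=1$ and all other coordinates zero. Every form $z_a-z_j$,
with $a$ large and $j$ small, takes the value $1$ at~$p_0$. Hence
$C_{-\xi}=p_0+C_{\bar\alpha,\bar\beta}$ and
$\theta(p_0)=q^{dd'+|T|}t^D$. Theorem~\ref{thm:recip} yields
\[
 F_{\alpha,\beta}(q^{-1},t^{-1})
 =(-1)^Dq^{dd'+|T|}t^DF_{\bar\alpha,\bar\beta}(q,t).
\]
Inverting $q$ and $t$ therefore multiplies \eqref{eq:zetaT} by
\[
 q^{-|T|}\cdot q^{\binom d2+\binom{d'}2}\cdot(-1)^Dq^{dd'+|T|}t^D
 =(-1)^Dq^{\binom D2}t^D.\qedhere
\]
\end{proof}

\end{document}
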